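\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\oP}{\overline P}
\newcommand{\tL}{\widetilde L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\capa}{\mathrm{Cap}}

\begin{document}

\title[A short proof of the bulk deviation lower bound]{A short proof of the lower bound for bulk deviations of the simple random walk}
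\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiarini and Nitzschner proved an asymptotic lower bound on the probability that a non-decreasing local function of the occupation times of the simple random walk on $\Z^d$, $d\ge3$, has an average above a given positive level in a large box. We give a short, self-contained proof of their theorem. We make the walk follow independent stationary confined walks, each of duration $TN^2$, where $N$ is the size of the box. Joining two consecutive pieces costs a bounded factor, and the total cost of the junctions is negligible when $T$ is large. Random interlacements then arise from the Poisson limit of the binomial law, and a first-moment computation concludes. No coupling, mixing estimate or previous large deviation result is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article concerns the probability that a transient simple random walk leaves a trace of positive density in a large box, the density being measured by a non-decreasing local function of the occupation times. Sznitman~\cite{Sz23} proved an exponential upper bound for bounded local functions and left the lower bound open. It was established by Chiarini and Nitzschner~\cite[Theorem~6.1]{CN}. Our purpose is to prove their theorem, in full generality, by elementary means.
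\smallskip

The proof in~\cite{CN} builds on the tilted walk that Li~\cite{Li17} devised for the disconnection problem. One such walk is run for a time of order $N^d$ and compared with random interlacements in every mesoscopic box. This takes a spectral gap estimate, heat kernel and capacity bounds, a study of quasi-stationary distributions, a chain of couplings and a concentration inequality. Related couplings on macroscopic sets are due to Bouchot~\cite{Bo}. Very recently, Li~\cite{Li26} deduced his disconnection bound in a few pages from the corresponding bound for random interlacements, by letting their level tend to zero. Bulk deviations are not treated in~\cite{Li26}. Along that route they would require as input the interlacement lower bound~\cite[Theorem~4.2]{Sz23}, whose proof rests on tilted interlacements, soft local times and super-exponential estimates. The argument below needs no such input. Beyond basic properties of finite Markov chains, its probabilistic ingredients are transience, the local central limit theorem and the description of random interlacements in a finite set.
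\smallskip

Let us state the result. For $d\ge3$, let $P_y$ be the law of the simple random walk $(X_s)_{s\ge0}$ on $\Z^d$ with unit jump rate and starting point $y$, and let $L_x=\int_0^\infty\one_{\{X_s=x\}}\dd s$. Fix an integer $\mathfrak r\ge0$, put $K=[-\mathfrak r,\mathfrak r]^d\cap\Z^d$, and let $F:[0,\infty)^K\to[0,\infty)$ be a non-decreasing function as in Assumption~\ref{ass:F} below. Let $D\subseteq\R^d$ be a compact set of positive Lebesgue measure whose boundary has measure zero. This includes the closures of smooth bounded domains and the boxes considered in~\cite{CN}. With $D_N=(ND)\cap\Z^d$, the event of interest is
\begin{equation}\label{eq:event}
\cA^\nu_N(F)=\Big\{\sum_{x\in D_N}F\big((L_{x+z})_{z\in K}\big)>\nu|D_N|\Big\}.
\end{equation}
Its cost involves the occupation times $\cL^u$ of continuous-time random interlacements at level $u$, through
\begin{equation}\label{eq:theta}
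\vartheta(u)=\E\big[F\big((\cL^u_z)_{z\in K}\big)\big],\qquad \vartheta_\infty=\lim_{u\to\infty}\vartheta(u).
\end{equation}
Writing $\fint_D$ for the average over $D$, we set
\begin{equation}\label{eq:rate}
\begin{gathered}
\cE(\phi)=\frac1{2d}\int_{\R^d}|\nabla\phi|^2\dd\xi,\qquad \Theta(\phi)=\fint_D\vartheta(\phi^2)\dd\xi,\\
\cI_D(\nu)=\inf\big\{\cE(\phi):\phi\in C_0^\infty(\R^d),\ \Theta(\phi)>\nu\big\}.
\end{gathered}
\end{equation}
Theorem~\ref{thm:main} asserts that for all $y\in\Z^d$ and $\nu\in(0,\vartheta_\infty)$,
\begin{equation}\label{eq:intro}
\liminf_{N\to\infty}\frac1{N^{d-2}}\log P_y[\cA^\nu_N(F)]\ge-\cI_D(\nu).
\end{equation}
For example, if $\mathfrak r=0$ and $F(\ell)=\one_{\{\ell>0\}}$, then~\eqref{eq:event} is the event that the walk visits more than a fraction $\nu$ of $D_N$. For bounded $F$ and the sets $D$ of~\cite{CN}, the upper bound~\cite[Corollary~5.11]{Sz23} shows that~\eqref{eq:intro} is sharp.
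\smallskip

We outline the proof. As in~\cite{Li17,CN}, we choose a compactly supported near-minimizer $\varphi$ of~\eqref{eq:rate} and consider the \emph{confined walk}, which has reversible measure $h^2$, where $h=\varphi(\cdot/N)$. It should run for a total time $\sum_xh(x)^2$, of order $N^d$. We divide this time among $n$ \emph{independent stationary} confined walks of duration $TN^2$, so that $n$ is of order $N^{d-2}/T$. The simple random walk can pass from the end of one piece to the start of the next in time $N^2$, at a bounded cost in density. The junctions thus add only $O(1/T)$ to the rate. On the other hand, for fixed $T$, a piece is short enough to be compared directly with the simple random walk. It meets a given translate of $K$ with probability of order $1/n$, and if it does, it looks there like one interlacement trajectory. This determines the limiting mean of the local function. After truncation of $F$, the mean alone shows that the pieces realize the excess with probability bounded away from zero. That suffices, because the logarithm of the density is controlled by a sum of bounded i.i.d.\ variables.

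The confined walk and the formula for its entropy come from~\cite{Li17}, and its use with a general profile from~\cite{CN}. Cutting and rejoining paths is a classical device in the large deviation theory of Markov chains, see~\cite[Chapter~IV]{DS}, and time blocks of diffusive length are central to the work of van den Berg, Bolthausen and den Hollander~\cite{BBH} on the Wiener sausage. The principle that one walk can cheaply imitate a small multiple of $N^{d-2}$ independent trajectories also underlies~\cite{Li26}. Our local limit is an analogue of Windisch's theorem~\cite{Wi} for the walk on a torus. The point of the present article is that making the pieces independent from the outset reduces all the estimates to two short computations.
\smallskip

Section~\ref{sec:prelim} collects the standard facts that we use. Section~\ref{sec:var} treats the variational problem and selects the profile. The two computations are Proposition~\ref{prop:cost} in Section~\ref{sec:pieces}, which bounds the cost of following the pieces, and Proposition~\ref{prop:local} in Section~\ref{sec:local}, which identifies their local limit. They are combined in Section~\ref{sec:lower}.
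\smallskip

Positive constants $c,C$ may change from line to line and may depend on $d$, $F$, $D$ and the profile $\varphi$. They never depend on $N$, and they depend on $T$ only where this is displayed. How large $N$ has to be may depend on all fixed parameters.

\section{Preliminaries}\label{sec:prelim}

This section recalls what we need about the simple random walk, random interlacements and the confined walk.
\smallskip

We write $x\sim z$ for neighbors in $\Z^d$ and $p_s(x,z)=P_x[X_s=z]$. The local central limit theorem~\cite[Theorem~2.1.3]{LL} says that $s^{d/2}p_s(0,z)-(d/2\pi)^{d/2}e^{-d|z|^2/(2s)}\to0$ as $s\to\infty$, uniformly in $z$. Hence, for every $R>0$ and large $N$,
\begin{equation}\label{eq:lclt}
p_{N^2}(x,z)\ge c(R)N^{-d}\qquad\text{whenever }|x|_\infty,|z|_\infty\le RN.
\end{equation}
The entrance time of a path in $K$ and its occupation times in $K$ are denoted by
\[
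H_K=\inf\{s\ge0:X_s\in K\},\qquad \ell_s=\Big(\int_0^s\one_{\{X_r=z\}}\dd r\Big)_{z\in K},\quad 0\le s\le\infty.
\]
The equilibrium measure of $K$, whose total mass is the capacity $\capa(K)$, is
\begin{equation}\label{eq:eK}
e_K(z)=\frac1{2d}\sum_{z'\sim z,\ z'\notin K}P_{z'}[\ell_\infty=0],\qquad z\in K.
\end{equation}
The trajectories of random interlacements at level $u$ that meet $K$, observed from their entrance in $K$ on, form a Poisson process with intensity $u\sum_ze_K(z)P_z$; see~\cite[Proposition~1.3]{Sz10}, and~\cite[Section~1]{Sz12} for continuous time. Thus $(\cL^u_z)_{z\in K}$ is the sum of the points of a Poisson process on $[0,\infty)^K$ with intensity $u\mu$, where
\begin{equation}\label{eq:mu}
\mu=\sum_{z\in K}e_K(z)P_z[\ell_\infty\in\cdot\,].
\end{equation}
In terms of the convolution powers of $\mu$, with $\mu^{*0}=\delta_0$, this means that for measurable $f\ge0$,
\begin{equation}\label{eq:series}
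\E\big[f\big((\cL^u_z)_{z\in K}\big)\big]=e^{-u\capa(K)}\sum_{k\ge0}\frac{u^k}{k!}\int f\dd\mu^{*k}.
\end{equation}

Next, let $h:\Z^d\to[0,\infty)$ be such that $U=\{h>0\}$ is finite and non-empty. Put $\|h\|^2=\sum_xh(x)^2$ and $\Delta h(x)=\frac1{2d}\sum_{z\sim x}(h(z)-h(x))$, and define on $U$
\[
\rho=h^2/\|h\|^2,\qquad v=-\Delta h/h.
\]
Summation by parts gives
\begin{equation}\label{eq:green}
\|h\|^2\sum_{x\in U}\rho(x)v(x)=\cE_{\Z^d}(h):=\frac1{2d}\sum_{\{x,z\}:\,x\sim z}\big(h(x)-h(z)\big)^2,
\end{equation}
where each edge is counted once. The \emph{confined walk} is the Markov chain on $U$ that jumps from $x$ to a neighbor $z$ at rate $h(z)/(2d\,h(x))$. It is reversible with respect to $\rho$. We write $\oP_x$ and $\oP_\rho$ for its law when it starts from $x$ and from $\rho$. Its total jump rate at $x$ is $1-v(x)$, so a path of duration $s$ with successive positions $x_0,\dots,x_k\in U$ has likelihood
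\[
\exp\Big(-\int_0^s\big(1-v(X_r)\big)\dd r\Big)\prod_{j=1}^k\frac{h(x_j)}{2d\,h(x_{j-1})},
\]
against $e^{-s}(2d)^{-k}$ for the simple random walk. Therefore, on paths of duration $s$, the density of $\oP_x$ with respect to $P_x$ is
\begin{equation}\label{eq:M}
M_s=\frac{h(X_s)}{h(X_0)}\exp\Big(\int_0^sv(X_r)\dd r\Big)
\end{equation}
if the path stays in $U$, and $M_s=0$ otherwise.

\section{On the variational problem}\label{sec:var}

Here we state the hypotheses on $F$, check that the different expressions for the rate in~\cite{CN} agree, and choose the function $h$.

\begin{assumption}\label{ass:F}
The function $F:[0,\infty)^K\to[0,\infty)$ is measurable and non-decreasing in each coordinate. Moreover $F(0)=0$, $F\not\equiv0$, and for some $c_1>0$,
\begin{equation}\label{eq:growth}
F(\ell+\ell')\le F(\ell)+c_1\Big(\one_{\{\ell'\ne0\}}+\sum_{z\in K}\ell'_z\Big),\qquad \ell,\ell'\in[0,\infty)^K.
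\end{equation}
\end{assumption}

Let $D^{1,2}(\R^d)$ be the space of locally integrable functions that vanish at infinity and have a square-integrable gradient. It is a Hilbert space for the norm $\cE^{1/2}$, in which $C_0^\infty(\R^d)$ is dense, and the restriction map to $L^2(D)$ is compact; see~\cite[Sections~8.2, 8.3 and~8.6]{LiLo}. The next lemma is known, see~\cite[Corollary~5.9]{Sz23} and~\cite[Section~3]{CN}. It serves only to rewrite the rate, and we include the usual argument for completeness.

\begin{lemma}\label{lem:rate}
For $\nu\in(0,\vartheta_\infty)$, one has $\cI_D(\nu)=\min\{\cE(\psi):\psi\in D^{1,2}(\R^d),\ \Theta(\psi)\ge\nu\}$, and every minimizer satisfies $\Theta(\psi)=\nu$.
\end{lemma}

\begin{proof}
The field $\cL^{u+s}$ is the sum of $\cL^u$ and an independent copy of $\cL^s$. It follows that
\[
e^{-u\capa(K)}\vartheta(s)\le\vartheta(u+s)-\vartheta(u)\le c_1s\int\Big(1+\sum_{z\in K}\ell_z\Big)\mu(\mathrm d\ell)=Cs.
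\]
On the left we restricted to the event that $\cL^u$ vanishes on $K$, and on the right we used~\eqref{eq:growth} and transience. By~\eqref{eq:series} and $\vartheta_\infty>0$, we have $\vartheta(s)>0=\vartheta(0)$ for all $s>0$. So $\vartheta$ is strictly increasing and Lipschitz, and $\Theta$ is continuous on $L^2(D)$.

If $\psi\in D^{1,2}(\R^d)$ and $\Theta(\psi)\ge\nu$, then $\Theta(a\psi)>\nu$ for all $a>1$. Approximating $a\psi$ by functions in $C_0^\infty(\R^d)$ and letting $a\downarrow1$, we get $\cI_D(\nu)\le\cE(\psi)$. Conversely, $\cI_D(\nu)$ is finite since $\nu<\vartheta_\infty$. A minimizing sequence for~\eqref{eq:rate} thus has a subsequence that converges weakly in $D^{1,2}(\R^d)$ and strongly in $L^2(D)$, and the limit $\psi$ satisfies $\Theta(\psi)\ge\nu$ and $\cE(\psi)\le\cI_D(\nu)$. Finally, if $\Theta(\psi)>\nu$, then $a\psi$ satisfies the constraint for some $a\in(0,1)$, so $\psi$ is not a minimizer.
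\end{proof}

We want the potential $v$ to be of order $N^{-2}$ up to the boundary of $U$. To achieve this, we modify a test function so that near the boundary it is an exact eigenfunction of $\Delta$.

\begin{lemma}\label{lem:profile}
Let $\phi\in C_0^\infty(\R^d)$ and $\delta>0$. There are a cube $\Lambda=(-R,R)^d\supseteq D$ and a continuous function $\varphi\ge|\phi|$ on $\R^d$ with $\{\varphi>0\}=\Lambda$, such that $h=\varphi(\cdot/N)$ satisfies
\begin{gather}
|v|\le CN^{-2}\quad\text{on }U=(N\Lambda)\cap\Z^d,\label{eq:v}\\
\limsup_{N\to\infty}N^{2-d}\cE_{\Z^d}(h)\le\cE(\phi)+\delta.\label{eq:energy}
\end{gather}
\end{lemma}

\begin{proof}
Take an integer $R$ such that $(-R+1,R-1)^d$ contains $D$ and the support of $\phi$. For $\varepsilon>0$, let
\[
\chi(\xi)=\one_\Lambda(\xi)\prod_{j=1}^d\cos\Big(\frac{\pi\xi_j}{2R}\Big),\qquad \varphi=\sqrt{\phi^2+\varepsilon^2\chi^2}.
\]
The function $\varphi$ is positive on $\Lambda$ and equals $\varepsilon\chi$ off the support of $\phi$, so its restriction to $\overline\Lambda$ is smooth up to the boundary. Since $RN$ is an integer, the neighbors of any $x\in U$ lie in $N\overline\Lambda$. If $|x|_\infty\le(R-1)N$, then $h(x)\ge c$, while $|\Delta h(x)|\le CN^{-2}$ by Taylor's formula. For any other $x\in U$, the function $h$ agrees with $\varepsilon\chi(\cdot/N)$ at $x$ and its neighbors, and the identity $\cos(\alpha+\beta)+\cos(\alpha-\beta)=2\cos\alpha\cos\beta$ gives $v(x)=1-\cos(\frac\pi{2RN})$. This proves~\eqref{eq:v}.

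By Riemann sums, $N^{2-d}\cE_{\Z^d}(h)\to\frac1{2d}\int_\Lambda|\nabla\varphi|^2\dd\xi$. The Cauchy--Schwarz inequality gives $|\nabla\varphi|^2\le|\nabla\phi|^2+\varepsilon^2|\nabla\chi|^2$ on $\Lambda$, so~\eqref{eq:energy} holds when $\varepsilon$ is small enough.
\end{proof}

\section{Independent confined walks and their cost}\label{sec:pieces}

We now introduce the independent pieces and show that the simple random walk can follow them at nearly the cost $\cE_{\Z^d}(h)$. In this section and the next, $\varphi$ and $h$ are as in Lemma~\ref{lem:profile}, and $T\ge1$ is fixed. We set
\[
t=TN^2,\qquad n=\big\lfloor\|h\|^2/t\big\rfloor.
\]
Since $N^{-d}\|h\|^2\to\int\varphi^2\dd\xi>0$ and $d\ge3$, we have as $N\to\infty$
\begin{equation}\label{eq:n}
n\to\infty,\qquad nt/\|h\|^2\to1,\qquad n\le CN^{d-2}/T.
\end{equation}
Let $Q$ be the law of $n$ independent paths $w^1,\dots,w^n$, each distributed as $(X_s)_{0\le s\le t}$ under $\oP_\rho$. Their total occupation times are
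\[
\tL_x=\sum_{i=1}^n\int_0^t\one_{\{w^i_s=x\}}\dd s,\qquad x\in\Z^d.
\]

\begin{prop}\label{prop:cost}
Let $y\in\Z^d$ and let $N$ be large. For every increasing measurable set $G\subseteq[0,\infty)^{\Z^d}$ with $q=Q[\tL\in G]>0$,
\begin{equation}\label{eq:cost}
\log P_y[L\in G]\ge-\cE_{\Z^d}(h)-Cn-CT\sqrt{n/q}+\log q.
\end{equation}
\end{prop}

\begin{proof}
Extract from the simple random walk $n$ paths of duration $t$, each preceded by a gap of duration $N^2$:
\[
w^i_s=X_{iN^2+(i-1)t+s},\qquad 0\le s\le t,\quad 1\le i\le n.
\]
Let $P'$ be their joint law under $P_y$, and let $A=\{\tL\in G\}$. The $n$ time intervals are disjoint and $G$ is increasing, so $P_y[L\in G]\ge P'[A]$.

Consider the measure $W=\sum_{x\in\Z^d}P_x$ on paths of duration $t$. By the Markov property, with the convention $w^0_t=y$,
\[
\frac{\mathrm dP'}{\mathrm dW^{\otimes n}}=\prod_{i=1}^np_{N^2}(w^{i-1}_t,w^i_0).
\]
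The measure $Q$ is carried by the set where all $n$ paths stay in $U$. On this set, by~\eqref{eq:M},
\[
\frac{\mathrm dQ}{\mathrm dW^{\otimes n}}=e^S\prod_{i=1}^n\frac{h(w^i_0)h(w^i_t)}{\|h\|^2},\qquad\text{where } S=\sum_{i=1}^n\int_0^tv(w^i_s)\dd s.
\]
On the same set, and for large $N$, each factor of the first product is at least $cN^{-d}$ by~\eqref{eq:lclt}, and each factor of the second is at most $CN^{-d}$. Neither constant depends on $T$. Thus $P'\ge e^{-Cn-S}Q$ as measures, and Jensen's inequality yields
\begin{equation}\label{eq:jensen}
\log P'[A]\ge-Cn+\log q-E_Q[S\mid A].
\end{equation}
By stationarity and~\eqref{eq:green}, $E_Q[S]=nt\,\cE_{\Z^d}(h)/\|h\|^2\le\cE_{\Z^d}(h)$. By~\eqref{eq:v}, $S$ is a sum of $n$ independent variables of absolute value at most $CT$. The Cauchy--Schwarz inequality therefore gives
\[
E_Q[S\mid A]\le E_Q[S]+\sqrt{\mathrm{Var}_Q(S)/q}\le\cE_{\Z^d}(h)+CT\sqrt{n/q}.
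\]
Inserting this into~\eqref{eq:jensen} proves~\eqref{eq:cost}.
\end{proof}

\section{Local limit of the occupation times}\label{sec:local}

This section shows that near the point $N\xi$, the field $\tL$ converges to the occupation-time field of random interlacements at level $\varphi(\xi)^2$. Since $F$ need not be continuous, we allow measurable test functions.

\begin{prop}\label{prop:local}
Let $x_N\in\Z^d$ satisfy $x_N/N\to\xi\in\Lambda$, and put $u=\varphi(\xi)^2$. For every bounded measurable $f:[0,\infty)^K\to[0,\infty)$,
\[
\lim_{N\to\infty}E_Q\big[f\big((\tL_{x_N+z})_{z\in K}\big)\big]=\E\big[f\big((\cL^u_z)_{z\in K}\big)\big].
\]
\end{prop}

\begin{proof}
We shift the lattice so that $x_N$ becomes the origin. Then $h\le C$, $|v|\le CN^{-2}$ on $U$, and $h(z)\to\sqrt u>0$ for every fixed $z\in\Z^d$. In particular, every finite set is eventually contained in $U$. Below, $\Gamma$ ranges over the measurable subsets of $[0,\infty)^K$.
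\smallskip

\emph{Step 1: a piece started near $K$.} We claim that for every fixed $z\in\Z^d$,
\begin{equation}\label{eq:step1}
\lim_{N\to\infty}\ \sup_{N\le s\le t}\ \sup_\Gamma\big|\oP_z[\ell_s\in\Gamma]-P_z[\ell_\infty\in\Gamma]\big|=0.
\end{equation}
As $t=TN^2$, formula~\eqref{eq:M} shows that for large $N$, $P_z$-a.s., $M_s\le C(T,u)$ for all $s\le t$. Fix $a>0$. For $a\le s\le t$, comparing both $\ell_s$ and $\ell_\infty$ with $\ell_a$ gives
\begin{align*}
\big|\oP_z[\ell_s\in\Gamma]-P_z[\ell_\infty\in\Gamma]\big|
&\le\oP_z[\ell_s\ne\ell_a]+E_z\big[|M_a-1|\big]+P_z[\ell_\infty\ne\ell_a]\\
&\le E_z\big[|M_a-1|\big]+\big(1+C(T,u)\big)P_z[\ell_\infty\ne\ell_a].
\end{align*}
A path visits finitely many sites before time $a$, so $M_a\to1$ $P_z$-a.s.\ as $N\to\infty$, and the first term tends to zero by bounded convergence. The second term does not depend on $N$ and tends to zero as $a\to\infty$, by transience. This proves~\eqref{eq:step1}.
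\smallskip

\emph{Step 2: a stationary piece.} Let $\mu_N=n\oP_\rho[H_K<t,\ \ell_t\in\cdot\,]$. With $\mu$ as in~\eqref{eq:mu}, we claim that
\begin{equation}\label{eq:step2}
\mu_N\to u\mu\quad\text{in total variation.}
\end{equation}
For $z'\in U\setminus K$ and $s>0$, time reversal gives $\oP_\rho[\ell_s=0,\ X_s=z']=\rho(z')\oP_{z'}[\ell_s=0]$. Multiplying by the rate $h(z)/(2d\,h(z'))$ of a jump from $z'$ to a neighbor $z\in K$, we obtain
\[
\oP_\rho[H_K\in\mathrm ds,\ X_{H_K}=z]=\sum_{z'\sim z,\ z'\notin K}\frac{h(z)h(z')}{2d\,\|h\|^2}\,\oP_{z'}[\ell_s=0]\dd s,\qquad s>0.
\]
The event $\{H_K=0\}$ contributes at most $n\rho(K)\le CN^{-2}$ to $\mu_N$. So the strong Markov property at time $H_K$ shows that, uniformly in $\Gamma$,
\[
\mu_N(\Gamma)=\frac{nt}{\|h\|^2}\sum_{z\in K}\ \sum_{\substack{z'\sim z\\ z'\notin K}}\frac{h(z)h(z')}{2d}\cdot\frac1t\int_0^t\oP_{z'}[\ell_s=0]\,\oP_z[\ell_{t-s}\in\Gamma]\dd s+O(N^{-2}).
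\]
By~\eqref{eq:step1}, the integrand tends to $P_{z'}[\ell_\infty=0]\,P_z[\ell_\infty\in\Gamma]$, uniformly in $\Gamma$ and in $s\in[N,t-N]$. The remaining values of $s$ form a vanishing fraction of $[0,t]$. Since $nt/\|h\|^2\to1$ and $h(z)h(z')\to u$, the claim~\eqref{eq:step2} follows from~\eqref{eq:eK} and~\eqref{eq:mu}.
\smallskip

\emph{Step 3: all the pieces.} Let $m_N$ be the total mass of $\mu_N$, so that $m_N\to u\capa(K)$. Decomposing according to the number $k$ of pieces that enter $K$ before time $t$, we find by independence that
\[
E_Q\big[f\big((\tL_z)_{z\in K}\big)\big]=\sum_{k=0}^n\binom nk\frac1{n^k}\Big(1-\frac{m_N}n\Big)^{n-k}\int f\dd\mu_N^{*k}.
\]
The $k$-th term is at most $\|f\|_\infty m_N^k/k!$. By~\eqref{eq:step2} and $n\to\infty$, it converges to $e^{-u\capa(K)}\frac{u^k}{k!}\int f\dd\mu^{*k}$. Dominated convergence and~\eqref{eq:series} complete the proof.
\end{proof}

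\section{Lower bound}\label{sec:lower}

We can now prove the theorem of Chiarini and Nitzschner~\cite[Theorem~6.1]{CN}.

\begin{theorem}\label{thm:main}
Let $d\ge3$, let $F$ satisfy Assumption~\ref{ass:F}, and let $D\subseteq\R^d$ be a compact set of positive measure whose boundary has measure zero. For all $y\in\Z^d$ and $\nu\in(0,\vartheta_\infty)$,
\begin{equation}\label{eq:main}
\begin{split}
\liminf_{N\to\infty}\frac1{N^{d-2}}&\log P_y[\cA^\nu_N(F)]\ge-\cI_D(\nu)\\
&=-\min\Big\{\frac1{2d}\int_{\R^d}|\nabla\psi|^2\dd\xi:\ \psi\in D^{1,2}(\R^d),\ \fint_D\vartheta(\psi^2)\dd\xi=\nu\Big\}.
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
The equality is contained in Lemma~\ref{lem:rate}. For the inequality, fix $\phi\in C_0^\infty(\R^d)$ with $\Theta(\phi)>\nu$, as well as $\delta>0$ and $T\ge1$. Let $\varphi$ be given by Lemma~\ref{lem:profile}, and let $Q$ be as in Section~\ref{sec:pieces}. Since $\vartheta$ is non-decreasing, $\Theta(\varphi)>\nu$. By monotone convergence, there is $b\in(0,\infty)$ such that $f=F\wedge b$ satisfies
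\[
\nu':=\fint_D\E\big[f\big((\cL^{\varphi(\xi)^2}_z)_{z\in K}\big)\big]\dd\xi>\nu.
\]
With integer parts taken coordinatewise, consider
\[
Z_N=\frac1{|D_N|}\sum_{x\in D_N}f\big((\tL_{x+z})_{z\in K}\big)
=\frac{N^d}{|D_N|}\int_{\R^d}\one_{\{\lfloor N\xi\rfloor\in D_N\}}\,f\big((\tL_{\lfloor N\xi\rfloor+z})_{z\in K}\big)\dd\xi.
\]
As the boundary of $D$ has measure zero, $|D_N|/N^d$ tends to the measure of $D$, and for almost every $\xi\in D$ we have $\lfloor N\xi\rfloor\in D_N$ for large $N$. Proposition~\ref{prop:local} and Fatou's lemma thus give $\liminf_NE_Q[Z_N]\ge\nu'$. Since $Z_N\le b$, we also have $E_Q[Z_N]\le\nu+b\,Q[Z_N>\nu]$. Hence
\begin{equation}\label{eq:positive}
\liminf_{N\to\infty}Q[Z_N>\nu]\ge(\nu'-\nu)/b>0.
\end{equation}

The event $\cA^\nu_N(F)$ is $\{L\in G_N\}$, where $G_N$ is the increasing set of fields that satisfy the inequality in~\eqref{eq:event}. As $f\le F$, we have $\{Z_N>\nu\}\subseteq\{\tL\in G_N\}$. By~\eqref{eq:positive}, we may apply Proposition~\ref{prop:cost} to $G_N$ with $q$ bounded away from zero, and the last two terms in~\eqref{eq:cost} are then $o(N^{d-2})$. Using~\eqref{eq:energy} and~\eqref{eq:n} for the first two, we arrive at
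\[
\liminf_{N\to\infty}\frac1{N^{d-2}}\log P_y[\cA^\nu_N(F)]\ge-\cE(\phi)-\delta-\frac CT,
\]
where $C$ does not depend on $T$. We let $T\to\infty$, then $\delta\downarrow0$, and finally optimize over $\phi$.
\end{proof}

\begin{remark}
1) The conditions $F(0)=0$ and~\eqref{eq:growth} were used only in Lemma~\ref{lem:rate}. The inequality in~\eqref{eq:main}, with $\cI_D(\nu)$ defined by~\eqref{eq:rate}, therefore holds for every measurable non-decreasing $F:[0,\infty)^K\to[0,\infty)$, whatever its growth.
\smallskip

2) The couplings of~\cite{Li17,CN} describe a single tilted walk in all mesoscopic boxes, with super-polynomially small errors. This is more than Theorem~\ref{thm:main} requires, and we do not recover it: Proposition~\ref{prop:local} only concerns windows of fixed size.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBH}
M.~van den Berg, E.~Bolthausen and F.~den Hollander.
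Moderate deviations for the volume of the Wiener sausage.
\emph{Ann. of Math. (2)} 153 (2001), 355--406.

\bibitem{Bo}
N.~Bouchot.
A confined random walk locally looks like tilted random interlacements.
arXiv:2405.14329, 2024.

\bibitem{CN}
A.~Chiarini and M.~Nitzschner.
Lower bounds for bulk deviations for the simple random walk on $\Z^d$, $d\ge3$.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, to appear. arXiv:2312.17074.

\bibitem{DS}
J.-D.~Deuschel and D.~W.~Stroock.
\emph{Large Deviations}. Academic Press, 1989.

\bibitem{LL}
G.~F.~Lawler and V.~Limic.
\emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{Li17}
X.~Li.
A lower bound for disconnection by simple random walk.
\emph{Ann. Probab.} 45 (2017), 879--931.

\bibitem{Li26}
X.~Li.
A short proof of the lower bound for disconnection by simple random walk.
arXiv:2612.08989, 2026.

\bibitem{LiLo}
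E.~H.~Lieb and M.~Loss.
\emph{Analysis}, second edition. American Mathematical Society, 2001.

\bibitem{Sz10}
A.-S.~Sznitman.
Vacant set of random interlacements and percolation.
\emph{Ann. of Math. (2)} 171 (2010), 2039--2087.

\bibitem{Sz12}
A.-S.~Sznitman.
An isomorphism theorem for random interlacements.
\emph{Electron. Commun. Probab.} 17 (2012), no.~9.

\bibitem{Sz23}
A.-S.~Sznitman.
On bulk deviations for the local behavior of random interlacements.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)} 56 (2023), 801--858. arXiv:1906.05809.

\bibitem{Wi}
D.~Windisch.
Random walk on a discrete torus and random interlacements.
\emph{Electron. Commun. Probab.} 13 (2008), 140--150.

\end{thebibliography}

\end{document}
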